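# Opposite slices and copies of $c_0$: a Schur space with the symmetric strong diameter two property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable Banach space with the Schur property and the symmetric strong diameter two property. This answers negatively the question of Haller, Langemets, Lima and Nadel whether the latter property forces a copy of $c_0$. In contrast, we prove that a Banach space in which convex combinations of slices of the unit ball are relatively weakly open is $c_0$-saturated and Asplund, and has a Schur dual. Both results come from one inequality, obtained by dualizing the average of two opposite slices.

## 1. Introduction

All Banach spaces are real. A *slice* of the unit ball $B_X$ is a set $S=\{x\in B_X: x^*(x)>1-\alpha\}$ with $\|x^*\|=1$ and $\alpha>0$. We study the average of a slice and its opposite,
$$D(S)=\tfrac12S+\tfrac12(-S).$$

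The space $X$ has the *symmetric strong diameter two property* (SSD2P) if, for all slices $S_1,\dots,S_k$ and $\varepsilon>0$, there are $x_i\in S_i$ and $y\in B_X$ with $x_i\pm y\in S_i$ and $\|y\|>1-\varepsilon$. Equivalently, every finite intersection of sets $D(S)$ contains vectors of norm arbitrarily close to $1$. Haller, Langemets, Lima and Nadel posed the following problem.

> **Question** [13, Question 6.1]. If a Banach space has the SSD2P, must it contain an isomorphic copy of $c_0$?

### Previous results

The classes with the SSD2P collected in [13] include the infinite-dimensional Lindenstrauss spaces, uniform algebras and Müntz spaces, and the almost square spaces. All of them contain $c_0$. Conversely, every space containing $c_0$ has an equivalent almost square norm [4], and hence an equivalent SSD2P norm. A positive answer would therefore have characterized the spaces containing $c_0$. To our knowledge the question has remained open.

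The closest result in the negative direction is due to Kadets and Werner [15], building on Bourgain and Rosenthal [6]. They constructed a subspace of $L_1$ with the Schur and Daugavet properties. It has the ordinary strong diameter two property, but no subspace of $L_1$ has the SSD2P (Remark 6).

A stronger condition is property (P1): every finite convex combination of slices is relatively weakly open in $B_X$. It originates in [2]. In infinite dimensions it implies the SSD2P, because $\bigcap_iD(S_i)$ is then a relative weak neighbourhood of $0$ and so meets the unit sphere $S_X$ (cf. [17]). Becerra Guerrero and Fernández-Polo [3] introduced the variant $(\overline{\mathrm{P1}})$: each point of such a convex combination $C$ has a relative weak neighbourhood contained in the norm closure $\overline C$. Haller [11] recently proved that (P1) is equivalent to weak stability of the ball, also called CWO, and that $(\overline{\mathrm{P1}})$ is strictly weaker.

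The structure forced by these conditions was known in special classes:

- $C_0(K)$ has (P1) exactly when $K$ is scattered [2, 12].
- A C\*-algebra has $(\overline{\mathrm{P1}})$ exactly when it is scattered with finite-dimensional irreducible representations [3].
- An $L_1$-predual has either property exactly when its dual is some $\ell_1(\Gamma)$ [3, 17].

For general spaces, it was known that CWO excludes *complemented* copies of $\ell_1$ [1].

### New results

**Theorem A.** *There is a separable infinite-dimensional Banach space $X$ such that:*

1. *$X$ has the Schur property, and in particular contains no copy of $c_0$;*
2. *for all nonempty relatively weakly open sets $U_1,\dots,U_k\subset B_X$ there are $z_1,\dots,z_k,y\in S_X$ with $z_i,\ z_i\pm y\in U_i$ for every $i$;*
3. *$X$ has the Daugavet property.*

Thus the answer to the Question is negative, even if the SSD2P is required to hold with $\|y\|=1$. The conclusion is very different when the sets $D(S)$ are weak neighbourhoods of $0$.

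**Theorem B.** *Suppose that $\overline{D(S)}$ is a relative weak neighbourhood of $0$ in $B_X$ for every slice $S$. This holds if $X$ has CWO, (P1) or $(\overline{\mathrm{P1}})$. Then:*

1. *$X^*$ has the Schur property, and $X$ contains no copy of $\ell_1$;*
2. *$X$ is an Asplund space;*
3. *every separable closed subspace of $X$ has an equivalent polyhedral norm;*
4. *every infinite-dimensional closed subspace of $X$ contains $c_0$, and none is isomorphic to a dual space.*

### Method and credits

Becerra Guerrero and Fernández-Polo test $(\overline{\mathrm{P1}})$ on the sets $\overline{D(S)}$ at the origin. They deduce that the dual of a C\*-algebra with this property is an $\ell_1$-sum of finite-dimensional spaces [3, Propositions 4.2 and 4.4]. Earlier forms of this test appear in [2, 12].

We show that in an arbitrary Banach space the test gives an inequality in the dual, expressing $\ell_1$-additivity of the norm modulo finite-dimensional subspaces. For Theorem B we combine this inequality with the separable reduction through ideals used in [3, Theorem 2.13]. For Theorem A we build a space that satisfies the inequality itself.

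The use of independent heavy-tailed random variables comes from [6, 15]. The new step is to iterate a vector-valued version inside $L_1(E\oplus_\infty\mathbb R)$, with independent signs in the last coordinate. The limits in Proposition 3(a) are types in the sense of Krivine and Maurey [16].

## 2. The opposite-slice inequality

Say that a Banach space $Y$ satisfies **(OS)** if, for every $v\in Y$ and $0<\varepsilon<1$, there is a finite-dimensional subspace $F=F(v,\varepsilon)\subset Y$ such that
$$\|u+v\|+\|u-v\|\ \ge\ 2(1-\varepsilon)\bigl(\|v\|+\operatorname{dist}(u,F)\bigr)\qquad(u\in Y).\tag{1}$$
For $v=0$ one can always take $F=\{0\}$.

**Lemma 1.** *Under the hypothesis of Theorem B, $X^*$ satisfies (OS).*

*Proof.* Let $0\neq v\in X^*$ and $S=\{x\in B_X:v(x)>(1-\varepsilon)\|v\|\}$. By hypothesis there is a finite-dimensional $F\subset X^*$ with $B_X\cap F_\perp\subset\overline{D(S)}$, where $F_\perp$ is the common kernel of the elements of $F$. For $u\in X^*$ and $a,b\in S$,
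$$\|u+v\|+\|u-v\|\ge(u+v)(a)-(u-v)(b)\ge 2u\Bigl(\frac{a-b}2\Bigr)+2(1-\varepsilon)\|v\|.$$
Take the supremum over $a,b\in S$, and use
$$\sup_{D(S)}u\ \ge\ \|u|_{F_\perp}\|=\operatorname{dist}(u,F).\qquad\square$$

**Lemma 2.** *Let $Z$ be a Banach space, let $\tau:Z\to[0,\infty)$ be $1$-Lipschitz, and put $\rho=\inf\tau$. Suppose that*
$$\tau(a)+\tau(b)\ge2\rho+\|a-b\|\qquad(a,b\in Z).\tag{2}$$
*Then there is $c\in Z$ with $\tau(a)=\rho+\|a-c\|$ for all $a\in Z$.*

*Proof.* By (2), a minimizing sequence for $\tau$ is Cauchy. Its limit $c$ satisfies $\tau(c)=\rho$. Taking $b=c$ in (2) gives $\tau(a)\ge\rho+\|a-c\|$. The Lipschitz condition gives the reverse inequality. $\square$

**Proposition 3.** *Let $Y$ satisfy (OS).*

**(a)** *For every bounded family $(u_\alpha)$ in $Y$ and every ultrafilter $\mathcal U$ on its index set, there are $c\in Y$ and $\rho\ge0$ such that*
$$\lim_{\mathcal U}\|u_\alpha-a\|=\rho+\|c-a\|\qquad(a\in Y).$$

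**(b)** *$Y$ has the Schur property.*

**(c)** *If $Y$ is nonseparable, it contains $\ell_1(\omega_1)$ isometrically.*

**(d)** *The range of a norm-one projection on $Y$ satisfies (OS).*

*Proof.* (a) Put $\tau(a)=\lim_{\mathcal U}\|u_\alpha-a\|$ and $\rho=\inf\tau$. Given $a,b\in Y$, let $w=(a+b)/2$, $v=(a-b)/2$ and $F=F(v,\varepsilon)$. Choose a nearest point $k_\alpha\in F$ to $u_\alpha-w$. These points are bounded, so they converge in norm along $\mathcal U$ to some $k\in F$. Hence
$$\lim_{\mathcal U}\operatorname{dist}(u_\alpha-w,F)=\tau(w+k)\ge\rho.$$
Applying (1) to $u=u_\alpha-w$ gives $\tau(a)+\tau(b)\ge(1-\varepsilon)(\|a-b\|+2\rho)$. Let $\varepsilon\to0$ and apply Lemma 2.

(b) Suppose that $(u_n)\subset S_Y$ is weakly null, and apply (a) with a free ultrafilter on $\mathbb N$. If $\rho=0$, a subsequence converges in norm, which is impossible. So $\rho>0$, and $w_n=(u_n-c)/\rho$ satisfies
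$$\lim_{\mathcal U}\|tw_n+a\|=|t|+\|a\|\qquad(t\in\mathbb R,\ a\in Y).$$
By equicontinuity, the convergence is uniform on compact sets of pairs $(t,a)$. We can therefore choose $n_1<n_2<\cdots$ such that
$$\|tw_{n_k}+a\|\ge(1-2^{-k})(|t|+\|a\|)$$
for all $t\in\mathbb R$ and $a\in\operatorname{span}\{w_{n_1},\dots,w_{n_{k-1}}\}$. Since $\prod_k(1-2^{-k})>0$, the bounded sequence $(w_{n_k})$ is equivalent to the unit vector basis of $\ell_1$. But it converges weakly, a contradiction.

(c) We first show that every separable subspace of $Y$ lies in a closed separable subspace $Z$ such that
$$\|u+v\|+\|u-v\|\ge2\|v\|+2\operatorname{dist}(u,Z)\qquad(v\in Z,\ u\in Y).\tag{3}$$
Choose a countable dense subset of the given subspace, and adjoin the spaces $F(v,1/k)$ for $v$ in that subset and $k\ge2$. Repeat this countably many times and let $Z$ be the closed linear span of the result. Then (3) holds for a dense set of $v\in Z$, and hence for all $v\in Z$.

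Now take $u\notin Z$. By (3), applied to $u-(a+b)/2$ and $(a-b)/2$, the function $\tau(a)=\|u-a\|$ on $Z$ satisfies (2) with $\rho=\operatorname{dist}(u,Z)>0$. Let $c\in Z$ be given by Lemma 2, and put $e=(u-c)/\rho$. Then
$$\|te+a\|=|t|+\|a\|\qquad(t\in\mathbb R,\ a\in Z).$$
At each countable ordinal, apply this to a subspace $Z$ containing all the vectors chosen earlier. The resulting family is isometrically equivalent to the basis of $\ell_1(\omega_1)$.

(d) If $P$ is a norm-one projection and $u\in PY$, then $\operatorname{dist}(u,F)\ge\operatorname{dist}(u,PF)$. So for $u,v\in PY$ we may replace $F$ by $PF$ in (1). $\square$

## 3. A finite-dimensional extension

Let $1<p\le3/2$ and $q=(p-1)/p$. On a probability space $\Omega$, take mutually independent random variables $\xi_j,r_j$ $(j\ge1)$ with
$$\mathbb P(\xi_j>t)=t^{-p}\quad(t\ge1),\qquad \mathbb P(r_j=1)=\mathbb P(r_j=-1)=\tfrac12.$$
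Put $f_j=q\xi_j$. Then $f_j>0$ and $\mathbb Ef_j=1$.

The next lemma is a variant of the estimates used in [6, 15]. It is essential that the condition on $q$ does not depend on $N$.

**Lemma 4.** *Let $0<\eta<1$ and $q\le\eta^2/800$. For every $N$ and every function*
$$h=a_0+\sum_{j=1}^N(a_j+b_jr_j)f_j\qquad(a_j,b_j\in\mathbb R)$$
*there is $m\in\mathbb R$ with*
$$\mathbb P\bigl(|h-m|>\eta\|h\|_1\bigr)\le\eta.$$
*If $a_0=a_1=\dots=a_N=0$, one can take $m=0$.*

*Proof.* For $j\ge1$ put $s_j=|a_j|+|b_j|$, and discard the indices with $s_j=0$. If none remain, take $m=a_0$. Otherwise rescale so that $\sum_js_j^p=1$; in particular $s_j\le1$.

Put $W_j=(a_j+b_jr_j)\xi_j$, so that $h=a_0+q\sum_jW_j$. We have $|W_j|\le s_j\xi_j$, with equality for at least one of the two values of $r_j$.

*Step 1: $\|h\|_1\ge1/200$.* Let $(\xi_j',r_j')_j$ be an independent copy of the whole family, define $W_j'$ accordingly, and put $\Delta_j=W_j-W_j'$. Fix $t\ge2$. Suppose that $|a_j+b_jr_j|=s_j$, that $\xi_j>2t/s_j$, and that $\xi_j'\le2$. Then $|\Delta_j|>2t-2\ge t$. These three events are independent, so
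$$\mathbb P(|\Delta_j|>t)\ge\frac12\Bigl(\frac{s_j}{2t}\Bigr)^p\frac12\ge\frac{s_j^p}{16\,t^p}.$$
By independence of the $\Delta_j$,
$$\mathbb P\bigl(\max_j|\Delta_j|>t\bigr)\ge1-\exp\Bigl(-\frac1{16\,t^p}\Bigr)\ge\frac1{32\,t^p}.$$

The $\Delta_j$ are independent and symmetric, so multiplying them by independent random signs does not change their joint law. The mean absolute value of a Rademacher sum is at least the largest modulus of its coefficients. Thus $\mathbb E|\sum_j\Delta_j|\ge\mathbb E\max_j|\Delta_j|$, and
$$2\|h\|_1\ge q\,\mathbb E\Bigl|\sum_j\Delta_j\Bigr|\ge\frac q{32}\int_2^\infty t^{-p}\,dt=\frac{2^{1-p}}{32p}\ge\frac1{100}.$$

*Step 2: concentration.* Put $T=4/\eta$ and $V_j=W_j\mathbf 1_{\{s_j\xi_j\le T\}}$. Then
$$\mathbb P(V_j\ne W_j\text{ for some }j)\le\sum_j(s_j/T)^p\le1/T,$$
and
$$\sum_j\mathbb EV_j^2\le\sum_js_j^2\int_1^{T/s_j}p\,t^{1-p}\,dt\le\frac p{2-p}\,T^{2-p}\le3T.$$
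Let $m=a_0+q\sum_j\mathbb EV_j$. Chebyshev's inequality for the independent sum $\sum_jV_j$ gives
$$\mathbb P(|h-m|>qT)\le\frac1T+\frac{3T}{T^2}=\eta.$$
By Step 1, $qT\le\eta/200\le\eta\|h\|_1$, which proves the estimate.

Finally, if all the $a_j$ vanish, then each $V_j$ is symmetric, so $m=0$. $\square$

Let $E$ be a normed space of finite dimension $d$, and put $G=E\oplus_\infty\mathbb R$. Define $\widehat E(p,N)$ to be the finite-dimensional subspace of $L_1(\Omega;G)$ consisting of the functions
$$\Bigl(x_0+\sum_{j=1}^Nf_jx_j,\ \ \sum_{j=1}^Nb_jr_jf_j\Bigr),\qquad x_0,\dots,x_N\in E,\quad b_1,\dots,b_N\in\mathbb R.$$
We identify $E$ isometrically with the subspace of constant functions $(x_0,0)$.

**Lemma 5.** *Let $0<\varepsilon<1$, put $\eta=\varepsilon/(2(d+1))$, and suppose that $q\le\eta^2/800$. Then, for every $N$, each $z\in\widehat E(p,N)$ can be written as $z=m+h$, where $m\in E$ and*
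$$\|h+x\|\ge(1-\varepsilon)(\|h\|+\|x\|)\qquad(x\in E).\tag{4}$$

*Proof.* If $z\in E$, take $h=0$. Otherwise, after subtracting a nearest point of $E$ and rescaling, we may assume that $\|z\|=\operatorname{dist}(z,E)=1$.

An Auerbach basis of $E$, together with $(0,1)$, is a basis of $G$ whose vectors and coordinate functionals all have norm one. Each of the $d+1$ coordinates of $z$ has the form in Lemma 4 and has $L_1$-norm at most $1$. In the last coordinate all the $a_j$ vanish, so the constant supplied by Lemma 4 is $0$. The $d+1$ constants therefore form a vector $m$ that belongs to $E$.

Put $h=z-m$ and $\theta=(d+1)\eta=\varepsilon/2$. A union bound gives
$$\mathbb P\bigl(\|h(\omega)\|_G>\theta\bigr)\le\theta.$$
Also $\|h\|\ge\operatorname{dist}(z,E)=1$. Hence, for $x\in E$,
$$\mathbb E\min\{\|h(\omega)\|_G,\|x\|\}\le\theta+\theta\|x\|\le\theta(\|h\|+\|x\|).$$
Now (4) follows by integrating the pointwise inequality
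$$\|h(\omega)+x\|_G\ge\|h(\omega)\|_G+\|x\|-2\min\{\|h(\omega)\|_G,\|x\|\}.\qquad\square$$

## 4. Proof of Theorem A

### The construction

If $g_1,g_2,\dots$ are independent, identically distributed, integrable and of mean zero, then
$$\max_{\sigma\in\{-1,1\}^N}\Bigl\|\frac1N\sum_{j=1}^N\sigma_jg_j\Bigr\|_1\longrightarrow0\qquad(N\to\infty).\tag{5}$$
Indeed, given $\delta>0$, truncate and recentre to write $g_j=g_j'+g_j''$. Here the $g_j'$ are independent, have mean zero and are bounded by a constant $M$, while $\|g_j''\|_1<\delta$. The maximum in (5) is then at most $M/\sqrt N+\delta$.

Let $E_1=\mathbb R$ and $\varepsilon_n=2^{-n}$. Given $E_n$, make two choices, in this order.

- Choose $p_n$ so close to $1$ that Lemma 5 applies to $E_n$ and $\varepsilon_n$.
- For this $p_n$, choose $N_n$ so large that the maximum in (5) is at most $1/n$, both for $g_j=f_j-1$ and for $g_j=r_jf_j$.

Put $E_{n+1}=\widehat{E_n}(p_n,N_n)$, which contains $E_n$ isometrically and properly. Let $X$ be the completion of $\bigcup_nE_n$. It is separable and infinite-dimensional. Note that $q_n=(p_n-1)/p_n\to0$.

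### The Schur property

By Proposition 3(b), it suffices to show that $X$ satisfies (OS). For $k\ge n$ put
$$\kappa_{n,k}=\prod_{l=n}^{k-1}(1-\varepsilon_l),\qquad\kappa_n=\prod_{l=n}^\infty(1-\varepsilon_l).$$
Then $\kappa_n\to1$.

We claim that every $u\in E_k$ can be written as $u=m+h$ with $m\in E_n$ and
$$\|h+x\|\ge\kappa_{n,k}(\|h\|+\|x\|)\qquad(x\in E_n).\tag{6}$$
For $k=n$ take $h=0$. Suppose the claim holds for $k$, and let $u\in E_{k+1}$. Write $u=m'+h'$ with $m'\in E_k$ by Lemma 5. Then write $m'=m+h''$ with $m\in E_n$ by the induction hypothesis. For $x\in E_n$ we have $h''+x\in E_k$, so
$$\|h'+h''+x\|\ge(1-\varepsilon_k)(\|h'\|+\|h''+x\|)\ge\kappa_{n,k+1}(\|h'\|+\|h''\|+\|x\|).$$
Thus $h=h'+h''$ works, and the claim follows.

For $v\in E_n$, apply (6) with $x=m\pm v$ to obtain
$$\|u+v\|+\|u-v\|\ge\kappa_n\bigl(2\|h\|+\|m+v\|+\|m-v\|\bigr).$$
Consequently
$$\|u+v\|+\|u-v\|\ge2\kappa_n\bigl(\operatorname{dist}(u,E_n)+\|v\|\bigr).\tag{7}$$
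By continuity, (7) holds for all $u\in X$ and $v\in E_n$.

Now let $0\ne v\in X$ and $0<\varepsilon<1$. Choose $n$ and $v'\in E_n$ with
$$\kappa_n\ge1-\varepsilon/2,\qquad\|v'\|=\|v\|,\qquad\|v-v'\|\le\varepsilon\|v\|/2.$$
Replacing $v$ by $v'$ changes $\|u+v\|+\|u-v\|$ by at most $\varepsilon\|v\|$. So (7) for $v'$ gives (1) for $v$, with $F=E_n$. This proves assertion 1.

### The symmetric strong diameter two property

Let $U_1,\dots,U_k$ be nonempty relatively weakly open subsets of $B_X$. Each meets $S_X$, because $X$ is infinite-dimensional. Since $\bigcup_nS_{E_n}$ is dense in $S_X$, there are $n_0$ and vectors $x_i\in U_i\cap S_{E_{n_0}}$. Choose a finite set $\Phi\subset B_{X^*}$ and $\delta>0$ such that
$$\{x\in B_X:|\varphi(x-x_i)|<\delta\text{ for all }\varphi\in\Phi\}\subset U_i\qquad(1\le i\le k).$$

Take any $n\ge n_0$ with $(k+1)|\Phi|/n<\delta$, and write $N=N_n$. Using the random variables of stage $n$, define elements of $E_{n+1}$ by
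$$x_{ij}=(f_jx_i,\,0),\qquad y_j=(0,\,r_jf_j)\qquad(1\le i\le k,\ 1\le j\le N).$$
At each $\omega$, the values of $x_{ij}$, $y_j$ and $x_{ij}\pm y_j$ all have norm $f_j(\omega)$ in $E_n\oplus_\infty\mathbb R$. Hence
$$\|x_{ij}\|=\|y_j\|=\|x_{ij}\pm y_j\|=1.\tag{8}$$

Fix $\varphi\in\Phi$ and $i$. For suitable signs $\sigma_j$, the choice of $N_n$ gives
$$\frac1N\sum_{j=1}^N|\varphi(x_{ij}-x_i)|=\varphi\Bigl(\frac1N\sum_{j=1}^N\sigma_j(x_{ij}-x_i)\Bigr)\le\Bigl\|\frac1N\sum_{j=1}^N\sigma_j(f_j-1)\Bigr\|_1\le\frac1n.$$
In the same way, $\frac1N\sum_j|\varphi(y_j)|\le1/n$. Adding these estimates, we find a single index $j$ with
$$\sum_{\varphi\in\Phi}\Bigl(|\varphi(y_j)|+\sum_{i=1}^k|\varphi(x_{ij}-x_i)|\Bigr)\le\frac{(k+1)|\Phi|}n<\delta.$$
By this inequality and (8), the vectors $z_i=x_{ij}$ and $y=y_j$ satisfy assertion 2.

### The Daugavet property

By [14], it suffices to show that $\sup_{z\in S}\|w+z\|=2$ for every slice $S$ and every $w\in S_X$. By density we may assume that $w\in\bigcup_nE_n$.

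For every sufficiently large $n$, the preceding argument gives $z=(f_jx,0)\in S\cap E_{n+1}$ with $x\in S_{E_n}$. We have $\mathbb Ef_j=1$ and $\mathbb P(f_j>\sqrt{q_n})\le\sqrt{q_n}$. So, once $w\in E_n$,
$$\|w+z\|\ge\mathbb E|f_j-1|=2\,\mathbb E(1-f_j)^+\ge2(1-\sqrt{q_n})^2.$$
The right-hand side tends to $2$. This completes the proof of Theorem A. $\square$

**Remark 6.** No subspace $X$ of $L_1$ has the SSD2P, so the scalar examples of [6, 15] do not answer the Question.

Suppose that $X\subset L_1$ has the SSD2P, and let $x_1,x_2\in S_X$. By [13, Theorem 2.1(d)] there are nets $y^i_\alpha,z_\alpha\in S_X$ with $y_\alpha^i\to x_i$ weakly and $\|y_\alpha^i\pm z_\alpha\|\to1$. The identity
$$\|a+b\|_1+\|a-b\|_1=2\int\max(|a|,|b|)$$
gives $\int(|y_\alpha^i|-|z_\alpha|)^+\to0$. Hence $\limsup_\alpha\int\max(|y^1_\alpha|,|y^2_\alpha|)\le1$. The same identity and weak lower semicontinuity of the norm give $\int\max(|x_1|,|x_2|)\le1$, so $|x_1|=|x_2|$.

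Thus all unit vectors of $X$ have the same modulus. If $x_1\neq-x_2$, then $x_1+x_2$ has the same support as $x_1$, which forces $x_1=x_2$. So $X$ is one-dimensional, which is incompatible with the SSD2P.

## 5. Proof of Theorem B

We use the following classical results.

- **Pełczyński–Hagler [10].** If $X$ contains $\ell_1$, then $X^*$ contains $L_1[0,1]$ isomorphically.
- **Sims–Yost [19].** Every separable subspace of $X$ lies in a closed separable subspace $Z$ for which there is a linear isometry $J:Z^*\to X^*$ with $(Jg)|_Z=g$ for all $g\in Z^*$.
- **Odell–Rosenthal [18].** If $Z$ is separable and does not contain $\ell_1$, then every element of $Z^{**}$ is of the first Baire class on $(B_{Z^*},w^*)$.
- **Fonf [7]; see also [8].** Every infinite-dimensional polyhedral Banach space contains $c_0$. Here *polyhedral* means that the unit ball of each finite-dimensional subspace is a polytope.
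- **Bessaga–Pełczyński [5].** A dual space that contains $c_0$ contains $\ell_\infty$.

**Assertion 1.** By Lemma 1 and Proposition 3(b), $X^*$ has the Schur property. Since $L_1[0,1]$ does not, $X$ contains no copy of $\ell_1$.

**Assertion 2.** Enlarge a given separable subspace of $X$ to a space $Z$ as in the Sims–Yost theorem. We may assume $Z\ne\{0\}$. The map $x^*\mapsto J(x^*|_Z)$ is a norm-one projection onto an isometric copy of $Z^*$. By Proposition 3(d), $Z^*$ satisfies (OS).

Suppose that $Z^*$ is nonseparable. By Proposition 3(c), $S_{Z^*}$ contains a set $\Gamma$ isometrically equivalent to the basis of $\ell_1(\omega_1)$. This is an uncountable subset of the compact metrizable space $(B_{Z^*},w^*)$, so it contains a nonempty countable set $Q$ without isolated points.

Choose disjoint subsets $Q_0,Q_1$ of $Q$, both weak\* dense in $Q$. Since $\Gamma$ is an $\ell_1$-basis, the Hahn–Banach theorem gives $z^{**}\in Z^{**}$ equal to $0$ on $Q_0$ and to $1$ on $Q_1$. Its restriction to $\overline Q^{\,w^*}$ has no point of continuity, so $z^{**}$ is not of the first Baire class. This contradicts assertion 1 and the Odell–Rosenthal theorem.

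Thus $Z^*$ is separable. Every separable subspace of $X$ therefore has separable dual, so $X$ is Asplund.

**Assertion 3.** It suffices to renorm the space $Z$ above.

*Claim.* For every $d\in S_{Z^*}$ and $0<\delta<1$ there is a nonempty finite set $A\subset S_{Z^*}$ with the following property. If $z\in S_Z$ and $g\in S_{Z^*}$ satisfy $g(z)=1$ and $\|g-d\|\le1/2$, then $\max_{a\in A}a(z)>1-\delta$.

Suppose not. For each nonempty finite $A\subset S_{Z^*}$ choose $z_A\in S_Z$ and $g_A\in S_{Z^*}$ with
$$g_A(z_A)=1,\qquad\|g_A-d\|\le\tfrac12,\qquad\max_{a\in A}a(z_A)\le1-\delta.$$
Let $\mathcal U$ be an ultrafilter on these finite sets that contains $\{A:a\in A\}$ for every $a\in S_{Z^*}$. Apply Proposition 3(a) to $(g_A)$, obtaining $c$ and $\rho$. Evaluating the limit at $0$ and at $d$ gives $\rho+\|c\|=1$ and $\rho\le1/2$. Hence $c\ne0$, and
$$\lim_{\mathcal U}c(z_A)\ge1-\lim_{\mathcal U}\|g_A-c\|=1-\rho=\|c\|.$$
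But $c/\|c\|\in A$ for $\mathcal U$-almost all $A$, and for those sets $c(z_A)\le(1-\delta)\|c\|$. This contradiction proves the Claim.

We finish with a standard weighting argument (cf. [9]). Let $(d_n)$ be norm dense in $S_{Z^*}$, and let $A_n$ be given by the Claim for $d_n$ and $\delta=2^{-n}$. Define
$$\|z\|'=\sup_{n\ge1}\ \frac1{1-2^{-n}}\max_{a\in A_n}|a(z)|.$$
Every $z\in S_Z$ has a norming functional, and that functional lies within $1/2$ of some $d_n$. Therefore
$$\|z\|<\|z\|'\le2\|z\|\qquad(z\ne0).$$

Let $E\subset Z$ be finite-dimensional. By compactness of $S_E$ there is $\gamma>0$ with $\|z\|'\ge(1+\gamma)\|z\|$ on $E$. So, on $E$, the indices $n$ with $(1-2^{-n})^{-1}\le1+\gamma/2$ can be omitted from the supremum. Only finitely many functionals remain, and the $\|\cdot\|'$-ball of $E$ is a polytope. Thus $\|\cdot\|'$ is an equivalent polyhedral norm.

**Assertion 4.** Let $Y$ be an infinite-dimensional closed subspace of $X$. Apply assertion 3 and Fonf's theorem to a separable infinite-dimensional closed subspace of $Y$. This shows that $Y$ contains $c_0$. If $Y$ were isomorphic to a dual space, it would contain $\ell_\infty$ and hence $\ell_1$, contradicting assertion 1. $\square$
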